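\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\RelFix}{\mathrm{RelFix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\soc}{\mathrm{soc}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
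\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{question}[thm]{Question}

\subjclass[2020]{05C25, 20B15, 20B25}
\keywords{Vertex-primitive, fixity, minimal degree, product action, digraph}

\begin{document}

\title{Vertex-primitive digraphs with arbitrary relative fixity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative fixity of a digraph is the largest proportion of its vertices that a nontrivial automorphism can fix. Barbieri and Poto\v{c}nik studied the vertex-primitive digraphs for which this proportion exceeds $\frac13$. We remove the threshold: a vertex-primitive digraph of relative fixity $\alpha>0$ is a merged product action digraph whose factors either come from one of six explicit families or have at most $2^{C\log^2(2/\alpha)}$ vertices. We determine the limit points of the set of relative fixities, we complete the list for $\alpha>\frac13$, and we prove that a connected vertex-primitive digraph of out-valency $d$ has at most $(2/\alpha)^{Cd}$ vertices. Both bounds are sharp up to the absolute constant $C$.
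\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ consists of a finite set $V\Gamma$ of at least two \emph{vertices} and a set of ordered pairs of vertices, called \emph{arcs}. It is \emph{vertex-primitive} if $\Aut(\Gamma)$ is primitive on $V\Gamma$. We write $\fpr(g)$ for the proportion of points fixed by a permutation $g$. The \emph{relative fixity} of a permutation group $G$ and that of a digraph $\Gamma$ are
\[\RelFix(G)=\max_{1\ne g\in G}\fpr(g) \qquad\hbox{and}\qquad \RelFix(\Gamma)=\RelFix(\Aut(\Gamma))\,.\]
The least number of points moved by a nontrivial element of $G$ is its \emph{minimal degree} $\mu(G)$. Logarithms are to base $2$.

Primitive groups of large relative fixity have been classified for successively lower thresholds: $\frac23$ by M.~W.~Liebeck and J.~Saxl \cite{LS}, $\frac12$ by R.~Guralnick and K.~Magaard \cite{GM}, and $\frac13$ by T.~Burness and R.~Guralnick \cite{BG}. For graphs, the parameter was studied by L.~Babai \cite{BabaiSRG} in the strongly regular case, and in \cite{LePS,PS} in the case of bounded valency. The work closest to ours is that of M.~Barbieri and P.~Poto\v{c}nik \cite{BP}. They used \cite{BG} to describe the vertex-primitive digraphs of relative fixity greater than $\frac13$. We know of no description below this value, which suggests the following.

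\begin{question}
Given any $\alpha>0$, which vertex-primitive digraphs have relative fixity at least $\alpha$?
\end{question}

We give an answer that is uniform in $\alpha$, so that $\alpha$ may even tend to $0$ as the digraph grows. It is phrased in terms of a construction from \cite{BP}.

\begin{con}\label{con}
Let $N$ be a transitive permutation group on $\Delta$, and let $\mG(N)=\{\Gamma_0,\ldots,\Gamma_s\}$ be the list of its orbital digraphs. For $r\ge1$ and $\mJ\subseteq\{0,\ldots,s\}^r$, the \emph{merged product action digraph}
\[\MP(r,\mG(N),\mJ)=\bigcup_{(j_1,\ldots,j_r)\in\mJ}\Gamma_{j_1}\times\cdots\times\Gamma_{j_r}\]
has vertex-set $\Delta^r$. Thus $(u,v)$ is an arc when there is a tuple in $\mJ$ such that $(u_i,v_i)$ is an arc of $\Gamma_{j_i}$ for every $i$.
\end{con}

We are interested in decompositions of this kind that every automorphism respects.

\begin{de}
A transitive group $N\le\Sym(\Delta)$ is a \emph{seed} of $\Gamma$ if, for some $r\geq 1$, the set $V\Gamma$ can be identified with $\Delta^r$ in such a way that
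\[N^r\trianglelefteq\Aut(\Gamma)\le\Sym(\Delta)\wr\Sym(r)\,.\]
In this case $\Gamma=\MP(r,\mG(N),\mJ)$ for some $\mJ$ (see Lemma~\ref{lem:orb}).
\end{de}

By a \emph{classical group} we mean a group $S=\SL(W)$, $\Symp(W)$, $\SU(W)$ or $\Omega(W)$, where $W$ has dimension $n$ over a field $\FF$ of order $q$, and the associated bilinear or hermitian form, if any, is nondegenerate. In particular, $q$ is a square in the unitary case.

\begin{de}\label{de:standard}
The following groups $N\le\Sym(\Delta)$ are called \emph{standard}, of \emph{weight} $w$.
\begin{enumerate}[$(a)$]
\item $N=\Alt(m)$ acts on $k$-subsets, where $m\ge5$ and $1\le k<m/2$. We set $w=2$.
\item $N=\Alt(m)$, with $m\ge9$, acts on the partitions into $w\ge2$ parts of size $m/w\ge2$.
\item Let $A\neq1$ be a characteristically simple group, and let $m\ge9$. If $A$ is nonabelian, $\Delta$ is the set of right cosets of the diagonal subgroup of $A^m$. If $A$ is abelian, $\Delta$ is the group of zero-sum words in $A^m$, modulo the constant ones. The group $N$ is generated by the translations and by $\Alt(m)$, and $w=|A|$.
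\item $N=\Delta\rtimes S$, where $S$ is classical, $\Delta=W^s\oplus(W^*)^t\ne0$ and $n\ge50(s+t)$, with $t=0$ unless $S=\SL(W)$. Here $w=q^{s+t}$.
\item $N=S/Z(S)$, where $S$ is classical, $n\ge50k$, and one of the following holds:
\begin{enumerate}[$(e1)$]
\item $\Delta$ is an orbit of $k$-dimensional subspaces of $W$, and $w=q^k$;
\item $S=\SL(W)$, $\Delta$ consists of the pairs $\{U,U'\}$ of subspaces of dimensions $k$ and $n-k$ with $U<U'$, or of those with $W=U\oplus U'$, and $w=q^{2k}$;
\item $S=\Symp(W)$, $q$ is even, $\Delta$ is an orbit of quadratic forms polarising to the symplectic form, $k=1$ and $w=q$.
\end{enumerate}
\item $N=\Alt(\ell)^m$, with $\ell\ge9$ and $m\ge2$, acts on the cosets of its diagonal subgroup, and $w=\binom{\ell}{2}^{m-1}$.
\end{enumerate}
\end{de}

For instance, type $(a)$ gives Johnson and Hamming graphs, type $(c)$ gives folded cubes, type $(d)$ gives bilinear forms graphs and affine polar graphs, and type $(e)$ gives Grassmann and polar graphs. Our main result is the following.

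\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a vertex-primitive digraph with $\alpha=\RelFix(\Gamma)>0$. Then $\Gamma=\MP(r,\mG(N),\mJ)$ for a seed $N\le\Sym(\Delta)$ such that either
\begin{enumerate}[$(i)$]
\item $\log|\Delta|\le C\log^2(2/\alpha)$; or
\item $N$ is standard of weight $w\le2/\alpha$ and, according to its type,
\begin{enumerate}[$(a)$]
\item $\alpha=1-\frac{2k(m-k)}{m(m-1)}$;
\item $\alpha=\frac{m-w}{w(m-1)}$, provided that $m>w^2$;
\item $\alpha=1/w$, provided that $m>w$;
\item $\alpha=1/w$;
\item $1/w-q^{-n/3}\le\alpha\le1/w+q^{-n/3}$;
\item $1/w^{2}\le\alpha\le1/w$.
\end{enumerate}
\end{enumerate}
Conversely, if $N$ is standard of weight $w$, then the relative fixity of every digraph $\MP(r,\mG(N),\mJ)$ is at least $1/(5w^2)$, and at least the value or lower bound given in $(ii)$.
\end{thm}

\begin{remark}
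Case $(i)$ cannot be avoided, since every nonregular primitive group of degree at most $1/\alpha$ has relative fixity at least $\alpha$. Nor can the exponent $2$ be lowered. The alternating forms graph on $\FF_2^\ell$, with $\ell\ge5$, has $2^{\binom\ell2}$ vertices and automorphism group $2^{\binom\ell2}\rtimes\GL_\ell(2)$ (see \cite[Section~9.5]{BCN}). This group has no proper subgroup of index at most $\binom\ell2$, so all the seeds have $r=1$, and none of them is standard. Yet a transvection shows that $\log(2/\alpha)\le\ell-1$.

We do not compute $C$, and we do not list the seeds in $(i)$ when $\alpha\le\frac13$.
\end{remark}

For a fixed threshold, we obtain a characterisation up to finitely many seeds. We can also say where the relative fixities accumulate.

\begin{cor}\label{cor:threshold}
Let $w\ge2$ be an integer, and let $\frac1{w+1}<\beta<\frac1w$. There is a constant $M=M(\beta)$ such that, if $\Gamma$ is vertex-primitive and has no seed of degree at most $M$, then $\RelFix(\Gamma)>\beta$ if and only if $\Gamma$ has a standard seed of weight at most $w$.
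\end{cor}

\begin{cor}\label{cor:limit}
The limit points of the set of relative fixities of vertex-primitive digraphs form the set
\[\{0\}\cup\left\{\tfrac13,\tfrac14,\tfrac15,\ldots\right\}\cup\left[\tfrac12,1\right].\]
\end{cor}

Above $\frac13$, the results of \cite{BG} give a list without exceptions.

\begin{thm}\label{thm:third}
A vertex-primitive digraph $\Gamma$ has relative fixity greater than $\frac13$ if and only if $\Gamma\cong\MP(r,\mG(N),\mJ)$, where $N$ is one of the following:
\begin{enumerate}[$(i)$]
\item $\Sym(m)$ on $k$-subsets, with $m\ge4$ and $1\le k<m/2$;
\item $\Sym(m)$ on the partitions into two parts of equal size, with $m\ge8$;
\item an almost simple group of permutational rank $3$ listed in \cite[Table~2]{BG};
\item the affine group $\FF_2^n\rtimes\mathrm{O}^\pm_n(2)$, with $n\ge6$ even;
\item the affine group $D\rtimes\Sym(m)$, where $m\ge5$ and $D$ is the fully deleted permutation module over $\FF_2$.
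\end{enumerate}
Moreover, $N$ can be chosen so that $\RelFix(\Gamma)=\RelFix(N)$.
\end{thm}

\begin{remark}
Parts $(i)$--$(iii)$ are essentially \cite[Theorem~8]{BP}. Parts $(iv)$ and $(v)$ are absent from that theorem (we refer to the arXiv version), whose proof takes the affine groups to be $2$-transitive. They do yield further graphs. For example, the Clebsch graph of order $16$ and valency $5$ arises from $(v)$ with $m=5$, and it has relative fixity $\frac12$. The loopless graphs of order $16$ in \cite[Theorem~8]{BP} have valency $6$, $9$ or $15$.
\end{remark}

We now turn to the out-valency. It is stated without proof in \cite[Remark~11]{BP} that, for relative fixity greater than $\frac13$, it grows at least logarithmically with the order. For an arbitrary threshold, \cite[Corollary~13]{BP} uses the Sims conjecture to show that it tends to infinity. We obtain the correct dependence on both parameters.

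\begin{thm}\label{thm:val}
There is an absolute constant $C$ such that every connected vertex-primitive digraph $\Gamma$ of out-valency $d$ and relative fixity $\alpha>0$ satisfies
\[|V\Gamma|\le(2/\alpha)^{Cd}\,.\]
Equivalently, a nontrivial automorphism of $\Gamma$ fixes at most $2|V\Gamma|^{1-1/(Cd)}$ vertices.
\end{thm}

This is sharp up to the value of $C$: for an odd prime $p$, the $r$-th Cartesian power of the $p$-cycle is vertex-primitive, with $d=2r$, $\alpha=1/p$ and $|V\Gamma|=(1/\alpha)^{d/2}$.

Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, Theorem~\ref{thm:third} in Section~\ref{sec:third}, and Theorem~\ref{thm:val} in Section~\ref{sec:val}. Through the results quoted in Section~\ref{sec:quoted}, they depend on the classification of finite simple groups.

\section{Basic concepts and notations}

All constants implied by $O(\cdot)$ are absolute. Given $0<\alpha\le1$, we always write
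\[\lambda=\log(2/\alpha)\ge1\,.\]
If a permutation $h$ of $r$ points has $c$ cycles, fixed points included, then $\ind(h)=r-c$. This is at least half the number of points moved by $h$.

\subsection{Product action}
Let $g=(g_1,\ldots,g_r)h\in\Sym(\Delta)\wr\Sym(r)$ act on $\Delta^r$. For a cycle $c$ of $h$, let $g_c$ be the product of the $g_i$ along $c$. A tuple fixed by $g$ is determined by one entry from each cycle $c$, and that entry can be any fixed point of $g_c$. Hence
\begin{equation}\label{eq:prod}
\fpr(g)=|\Delta|^{-\ind(h)}\prod_c\fpr(g_c)\,.
\end{equation}

We use the O'Nan--Scott theorem in the following form (see \cite[Chapter~4]{DM} and \cite{PSbook}).

\begin{thm}\label{thm:ONS}
A primitive group $G$ with point stabilizer $G_v$ satisfies one of the following.
\begin{enumerate}[$(i)$]
\item $G=V\rtimes G_v$ is affine, with $G_v$ irreducible on the $\FF_p$-space $V$.
\item $\soc(G)=T^r$ is regular, with $T$ nonabelian simple, $G\le\Sym(T)\wr\Sym(r)$, and $G_v$ is faithful and transitive on the $r$ coordinates.
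\item $G\le K\wr\Sym(r)$ acts on $\Delta^r$, with $r\ge1$, where $K\le\Sym(\Delta)$ is primitive of almost simple or diagonal type and $\soc(G)=\soc(K)^r$. The group $G_v$ is transitive on the coordinates and, for $v=(\delta,\ldots,\delta)$, the stabilizer in $G_v$ of each coordinate induces $K_\delta$ on it.
\end{enumerate}
\end{thm}

Here $K$ is of \emph{diagonal type} if $\soc(K)=T^m$, with $T$ nonabelian simple and $m\ge2$, acts on the cosets of its diagonal subgroup. Then $\Inn(T)\le K_\delta\le\Aut(T)\times\Sym(m)$, and the image $\overline K$ of $K_\delta$ in $\Sym(m)$ is primitive if $m\ge3$.

\subsection{Groups acting on digraphs}
The \emph{orbitals} of $N\le\Sym(\Delta)$ are its orbits on $\Delta\times\Delta$, and they are the arc-sets of its \emph{orbital digraphs}. We call a nontrivial permutation $\rho$ of $\Delta$ \emph{admissible} if it preserves every orbital of $N$. This is the case if every ordered pair of points is fixed by some element of the coset $\rho N$. The next observation is implicit in \cite[Section~3]{BP}.

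\begin{lem}\label{lem:orb}
A digraph $\Gamma$ on $\Delta^r$ has the form $\MP(r,\mG(N),\mJ)$ if and only if $N^r\le\Aut(\Gamma)$. In that case, $\RelFix(\Gamma)\ge\fpr(\rho)$ for every admissible $\rho$.
\end{lem}
\begin{proof}
The orbital digraphs of $N^r$ are the products $\Gamma_{j_1}\times\cdots\times\Gamma_{j_r}$, and $(\rho,1,\ldots,1)$ preserves each of them.
\end{proof}

\subsection{Results on simple groups}\label{sec:quoted}
We say that a classical group has a \emph{subspace action} on $\Delta$ if $\Delta$ is as in $(e1)$--$(e3)$, with the condition $n\ge50k$ relaxed to $k\le n/2$ in $(e1)$ and to $k<n/2$ in $(e2)$. We define $w$ as before.

\begin{thm}[Liebeck and Saxl \cite{LS}]\label{thm:LS}\leavevmode
\begin{enumerate}[$(i)$]
\item A primitive almost simple group of Lie type over $\FF_q$ has relative fixity $O(q^{-1/2})$.
\item Let $H$ be primitive of degree $m$. If $H\not\ge\Alt(m)$, then $\mu(H)\ge2(\sqrt m-1)$. In all cases, either $\mu(H)\ge m/3$, or $\mu(H)\ge2m/\ell$ for some $\ell\ge5$ such that $\Alt(\ell)$ is a composition factor of $H$.
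\end{enumerate}
\end{thm}

In $(i)$, the bound of \cite{LS} is $4/(3q)$, except for $\mathrm{PSL}_2(q)$ and finitely many other socles. In $(ii)$, the exceptions to $\mu(H)\ge m/3$ satisfy $\Alt(\ell)^r\le H\le\Sym(\ell)\wr\Sym(r)$ and act on tuples of subsets, so that $\mu(H)\ge2m/\ell$ by \eqref{eq:prod} and Lemma~\ref{lem:sets} below.

\begin{thm}[Liebeck and Shalev \cite{LSh}]\label{thm:LSh}
There is an absolute constant $\varepsilon>0$ such that, if $K$ is a primitive almost simple classical group of dimension $n\ge50$ not in a subspace action, then $\fpr(y)<|y^K|^{-\varepsilon}$ for every $y\in K$ of prime order.
\end{thm}

\begin{thm}[Hall, Liebeck and Seitz \cite{HLS}; see also {\cite[Theorem~7.1]{GS}}]\label{thm:HLS}
There is an absolute constant $c$ with the following property. Let $S$ be a quasisimple irreducible group of automorphisms of a finite $\FF_p$-space $W$, let $\FF=\End_S(W)$, and let $z\in S\setminus Z(S)$. If
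\[\dim_\FF W>c\,(\dim_\FF[W,z])^2\,,\]
then $S$ is a classical group with natural module $W$, or $S$ is alternating and $W$ is its fully deleted permutation module over $\FF=\FF_p$.
\end{thm}

For a nonabelian simple group $T$, let $P(T)$ be the least index of a proper subgroup. By \cite[Sections~5.2 and~5.3]{KL},
\begin{equation}\label{eq:P}
\begin{aligned}
n\log q&=O(\log P(T)) &&\hbox{if $T$ is classical,}\\
\log|T|&=O(\log^2P(T)) &&\hbox{if $T$ is not alternating.}
\end{aligned}
\end{equation}
Moreover, $T$ has at most $|T|^{1/2}$ conjugacy classes \cite{GR}.

\section{The full menu}\label{sec:menu}

In this section we estimate fixed point ratios in the actions of Definition~\ref{de:standard}. Together with Lemma~\ref{lem:orb}, the admissible permutations exhibited here prove the converse part of Theorem~\ref{thm:main}.

\subsection{Subsets and partitions}

\begin{lem}\label{lem:sets}
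In type $(a)$, a transposition is admissible, and its fixed point ratio on $\Delta$ is
\[\RelFix(\Sym(m))=1-\frac{2k(m-k)}{m(m-1)}\ge\frac12-\frac1{2m}\,.\]
\end{lem}
\begin{proof}
Two subsets cut the $m\ge5$ points into at most four cells, so some transposition fixes both. If $x\in\Sym(m)$ moves $i$, then a subset fixed by $x$ contains both or neither of $i$ and $i^x$, so it is fixed by the transposition of these two points. A transposition moves $2\binom{m-2}{k-1}$ subsets, and $4k(m-k)\le m^2-1$.
\end{proof}

\begin{lem}\label{lem:part}
In type $(b)$, we have $1/(5w^2)\le\RelFix(N)\le\RelFix(\Sym(m))\le2/w$. If $m>w^2$, then a transposition is admissible, and its fixed point ratio is $\RelFix(\Sym(m))=\frac{m-w}{w(m-1)}$.
\end{lem}
\begin{proof}
Let $b=m/w$. Choose a partition uniformly at random, and write $i\sim j$ if $i$ and $j$ lie in the same part. The transposition $(i\,j)$ fixes the partition exactly when $i\sim j$, which has probability $\tau=\frac{b-1}{m-1}=\frac{m-w}{w(m-1)}$. If $b\ge3$, a $3$-cycle has fixed point ratio at least $\frac{(b-1)(b-2)}{(m-1)(m-2)}\ge\frac2{9w^2}$. If $b=2$, a double transposition has fixed point ratio at least $\frac1{(m-1)(m-3)}\ge\frac1{4w^2}$. If $m>w^2$, the common refinement of any two partitions has a cell with two points, so a transposition is admissible.

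For $w=2$, the upper bounds follow from \cite[Theorem~4$(ii)$]{BG}. Let $w\ge3$, and suppose that $x\in\Sym(m)$ moves $i$. Given the part $B$ containing $i$, and given $i\not\sim i^x$, the part containing $i^x$ equals $B^x$ with probability at most
\[\eta=\binom{m-b-1}{b-1}^{-1}\le\frac1{m-b-1}\le\frac1w\,.\]
Hence $\fpr(x)\le\tau+\eta\le2/w$.

Finally, let $b>w$. Then $\tau\ge1/b$ and $1/\eta\ge\binom{2b-1}3\ge6b$, so $\eta\le\tau/6$. If $x\neq1$ is not a transposition, there are two distinct $2$-sets $\{i,i^x\}$ and $\{j,j^x\}$. Given $i\sim i^x$, the probability that $j\sim j^x$ is at most $\frac{b-1}{m-3}\le\frac13$. Thus $\fpr(x)\le\tau/3+2\eta<\tau$.
\end{proof}

\subsection{Words and diagonal groups}

\begin{lem}\label{lem:words}
In types $(c)$ and $(f)$, we have $\RelFix(N)\ge1/w^2$. In type $(c)$ with $m>w$, a transposition is admissible and has fixed point ratio at least $1/w$.
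\end{lem}
\begin{proof}
In type $(c)$, a transposition fixes a proportion $1/w$ of the words, a $3$-cycle fixes a proportion $1/w^2$, and a coset containing a fixed word is fixed. If $m>w$, every word has two equal entries. So the trivial coset and any other coset are both fixed by some transposition, which suffices as $N$ is transitive. In type $(f)$, let $g$ be a $3$-cycle. Its class in $\Alt(\ell)$ has size at most $\binom\ell2^2$, so $(g,\ldots,g)$ has fixed point ratio at least $1/w^2$ by part $(i)$ of the next lemma.
\end{proof}

Counts similar to the following can be found in \cite{Faw} and \cite[Section~2]{BG}.

\begin{lem}\label{lem:diag}
Let $y=(\varphi,\pi)\in\Aut(T)\times\Sym(m)$ act on the cosets of the diagonal subgroup of $T^m$, where $T$ is nonabelian simple.
\begin{enumerate}[$(i)$]
\item If $\pi=1$, then $\fpr(y)=|T:\C_T(\varphi)|^{1-m}$.
\item If $\pi\ne1$, then $\fpr(y)\le|T|^{-\ind(\pi)/4}$. If also $m\ge3$, then $\fpr(y)\le1/|T|$.
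\end{enumerate}
\end{lem}
\begin{proof}
For $(i)$, use the coset representatives with first entry $1$. In general, $\fpr(y)$ is the proportion of words $a\in T^m$ such that $a^y=(s,\ldots,s)a$ for some $s\in T$. Such a word is determined by $s$ and by one entry from each cycle of $\pi$. Hence $\fpr(y)\le|T|^{1-\ind(\pi)}$, which proves $(ii)$ when $\ind(\pi)\ge2$. If $\pi$ is a transposition and $m\ge3$, then $s$ is determined by the entry at a fixed point of $\pi$, so $\fpr(y)\le1/|T|$.

If $m=2$ and $\pi\neq1$, the fixed cosets correspond to the elements of $I=\{t\in T\mid t^\varphi=t^{-1}\}$. For $s,t\in I$ and $u=st$, we have $u^\varphi=s^{-1}u^{-1}s$, so $u$ determines $s$ up to $|\C_T(u)|$ choices. Therefore $|I|^2\le\sum_{u\in T}|\C_T(u)|\le|T|^{3/2}$, by the bound on the number of conjugacy classes.
\end{proof}

\subsection{Classical groups}
Let $S$ be a classical group with $n\ge50$. Define $\kappa\colon W\to\FF_0$ as follows. For $\Omega(W)$, it is the quadratic form and $\FF_0=\FF$. For $\SU(W)$, we set $\kappa(v)=(v,v)$ and $\FF_0=\FF_{\sqrt q}$. Otherwise $\kappa=0$ and $\FF_0=\{0\}$. If $Y$ is a coset of a subspace $Y_0$ of $W$, and $c\in\FF_0$, then
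\begin{equation}\label{eq:count}
\Bigl|\,|\{v\in Y\mid\kappa(v)=c\}|-|Y|/|\FF_0|\,\Bigr|\le q^{n/2}\,.
\end{equation}
Indeed, let $\psi$ be a nontrivial additive character of $\FF_0$. In
\[\Bigl|\sum_{v\in Y}\psi(\kappa(v))\Bigr|^2=\sum_{u\in Y_0}\sum_{v\in Y}\psi(\kappa(v+u)-\kappa(v))\]
the inner sum vanishes unless $u\in Y_0^\perp$. So the total is at most $|Y_0^\perp||Y|=q^n$, and \eqref{eq:count} follows from the orthogonality of characters.

By Witt's lemma, the $S$-orbit of a vector $u\ne0$ is determined by $\kappa(u)$, and the $S_u$-orbit of a vector $u'\notin\FF u$ is determined by $\kappa(u')$ and, if there is a form, by $(u,u')$. By \eqref{eq:count},
\begin{equation}\label{eq:orbits}
|u^S|\ge q^{n-2}\qquad\hbox{and}\qquad|u'^{\,S_u}|\ge q^{n-3}\,.
\end{equation}
Let $\rho$ be the reflection in a nonsingular vector if $S=\Omega(W)$, and a transvection in $S$ otherwise. In each case, the fixed space of $\rho$ is a hyperplane.

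\begin{lem}\label{lem:rho}
In types $(d)$ and $(e)$, the map $\rho$ induces an admissible permutation. In type $(d)$, its fixed point ratio is $1/w$.
\end{lem}
\begin{proof}
The second claim is clear, and so is the first if $\rho\in S$. Let $\rho$ be the reflection in $e$, and let $X\le W$ have dimension at most $n/25$. By \eqref{eq:count}, $X^\perp$ contains a vector $e^g$ with $g\in S$. Then $\rho^g\in\rho S$ fixes $X$ pointwise. Any two points of $\Delta$ involve only vectors from such a subspace $X$.
\end{proof}

For actions on subspaces, estimates of the next kind are due to D.~Frohardt and K.~Magaard \cite{FM}. We give a direct proof of the version that we need.

\begin{lem}\label{lem:sub}
Let $K$ be an almost simple group with socle $S/Z(S)$ in a subspace action, with $n\ge50$. Then $\RelFix(K)\le1/w+q^{-n/3}$. In type $(e)$, moreover, $\fpr(\rho)\ge1/w-q^{-n/3}$.
\end{lem}
\begin{proof}
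All the error terms below are at most $q^{7-n/2}\le q^{-n/3}$.

\emph{Case $(e1)$.} Let $U\in\Delta$ be uniformly random, and let $E$ be a hyperplane. If there is a form, write $E=e^\perp$. By double counting, $\Pr(U\le E)=|U^\perp\cap e^S|/|e^S|$. By \eqref{eq:count}, the numerator and the denominator are within $q^{n/2}+1$ of $q^{n-k}/|\FF_0|$ and $q^n/|\FF_0|$, respectively. The same holds for $\SL(W)$, on taking $e\in W^*$. With \eqref{eq:orbits}, this gives
\begin{equation}\label{eq:hyper}
|\Pr(U\le E)-q^{-k}|\le q^{4-n/2}\,,
\end{equation}
which proves the claim about $\rho$.

Let $x$ be a nonscalar semilinear bijection of $W$. If $x$ is linear and has an eigenspace of dimension greater than $n/2$, choose $E$ to contain it. Otherwise, choose $E$ arbitrarily. If $x$ is not linear, each set $\{u\mid u^x=cu\}$ is a space of dimension at most $n$ over a proper subfield of $\FF$. So, in all cases, at most $q^{n/2+1}$ vectors $u\notin E$ satisfy $u^x\in\FF u$.

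Now pick $u\in U\setminus\{0\}$ uniformly at random. Given that $U^x=U\not\le E$, we have $u\notin E$ with probability at least $\frac12$. In that event, either $u$ is one of the vectors just counted, or $u^x\in U\setminus\FF u$. The distribution of $u$ is $S$-invariant, and the distribution of $U$ given $u$ is $S_u$-invariant. By \eqref{eq:orbits}, these two events have probabilities at most $q^{n/2+1}/q^{n-2}$ and $q^k/q^{n-3}$. Hence
\begin{equation}\label{eq:out}
\Pr(U^x=U\not\le E)\le4q^{3-n/2}\le q^{5-n/2}\,.
\end{equation}
The bound on $\fpr(x)$ follows from \eqref{eq:hyper} and \eqref{eq:out}.

The only other possible elements of $K$ are correlations $x$, when $S=\SL(W)$ and $k=n/2$. If $U^x=U$, then $U$ lies in the hyperplane $(\FF u)^x$. Given $u$, this has probability at most $q^{1-k}=q^{1-n/2}$.

\emph{Case $(e2)$.} Let $\{U,U'\}\in\Delta$ be uniformly random, and let $U^0\le W^*$ be the annihilator of $U$. Fix nonzero $e\in W$ and $\phi\in W^*$. The $S$-orbit of $(e,\phi)$ is determined by $\phi(e)$, which is a nondegenerate quadratic form on $W\oplus W^*$. Apply \eqref{eq:count} to this space and to its subspace $U'\oplus U^0$, and discard the at most $2q^n$ pairs with a zero entry. Double counting gives
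\[|\Pr(e\in U',\ \phi\in U^0)-q^{-2k}|\le6q^n/q^{2n-2}\le q^{5-n}\,.\]
If $\rho$ is the transvection $v\mapsto v+\phi(v)e$, this event implies that $\rho$ fixes $U$ and $U'$. For a nonscalar semilinear $x$, we apply \eqref{eq:out} to $U$ and to the annihilator of $U'$. This yields $e$ and $\phi$ such that $\fpr(x)\le\Pr(e\in U',\ \phi\in U^0)+2q^{5-n/2}$. A correlation $x$ fixes $\{U,U'\}$ only if $U'=U^x$. Given $U$, there are at least $q^{n/2-1}$ choices for $U'$, so $\fpr(x)\le q^{1-n/2}$.

\emph{Case $(e3)$.} Here $K\le S\rtimes\Aut(\FF)$ and $|\Delta|=\frac12(q^n\pm q^{n/2})$. The transvection $v\mapsto v+c(v,e)e$ fixes a form $Q$ if and only if $Q(e)=c^{-1}$. By double counting and \eqref{eq:count}, its fixed point ratio is within $q^{4-n/2}$ of $1/q$. Any other nontrivial $x\in K$ fixes at most $q^{n-2}$ vectors. Two forms fixed by $x$ differ by $v\mapsto(v,e)^2$ for a vector $e$ fixed by $x$. Hence $\fpr(x)\le q^{n-2}/|\Delta|\le1/q+q^{-n/2}$.
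\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We treat the almost simple and the affine groups first. The following lemma will also be used in Section~\ref{sec:val}. Its part $(iii)$ expresses that a group of large minimal degree meets each conjugacy class of $\Sym(m)$ sparsely, a principle developed in \cite{KPS}.

\begin{lem}\label{lem:AS}
Let $K\le\Sym(\Delta)$ be primitive and almost simple, with socle $T$ and $\RelFix(K)\ge\alpha$. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item $\log|\Delta|=O(\lambda)$;
\item $T=\Alt(m)$, with $m\ge9$, is standard of type $(a)$ or $(b)$, and $w\le2/\alpha$;
\item $T=\Alt(m)$, with $m\ge9$, the stabilizer $K_\delta$ is primitive on $m$ points, and its minimal degree $\mu$ on these points satisfies $\mu\log m=O(\lambda)$;
\item $T$ is classical, $n\ge50$, the action is not a subspace action, and $n\log q=O(\lambda)$;
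\item $T$ is classical, $n\ge50$, the action is a subspace action, and $k\log q=O(\lambda)$.
\end{enumerate}
In particular, either $\log|\Delta|=O(\lambda^2)$, or $T$ is standard of type $(a)$, $(b)$ or $(e)$.
\end{lem}
\begin{proof}
Any finite set of groups is covered by $(i)$. If $T$ is exceptional, or classical with $n<50$, then $\log|T|=O(\log q)$, and $(i)$ follows from Theorem~\ref{thm:LS}$(i)$. Let $y\in K$ have prime order and $\fpr(y)\ge\alpha$.

Suppose that $T$ is classical with $n\ge50$. In a subspace action, Lemma~\ref{lem:sub} gives $\alpha\le2q^{-2k/3}$, whence $(v)$. Otherwise, Theorem~\ref{thm:LSh} gives $P(T)\le|y^K|\le\alpha^{-1/\varepsilon}$, and $(iv)$ follows from \eqref{eq:P}.

Suppose that $T=\Alt(m)$ with $m\ge9$. If $K_\delta$ is intransitive or imprimitive on $m$ points, then $(ii)$ holds by Lemma~\ref{lem:part}. Assume that it is primitive, and put $j=\lfloor\mu/3\rfloor$. As $y$ lies in a conjugate of $K_\delta$, it moves at least $\mu$ of the $m$ points. So there is a set $B$ of $j$ points disjoint from $B'=B^{y^{-1}}$. For $g\in\Alt(B)$, the conjugate $y^g$ agrees with $y$ outside $B\cup B'$, and it maps $i\in B'$ to $i^{yg}$. Thus these conjugates are distinct, and any two of them differ on at most $2j<\mu$ points. Hence no two of them fix a common point of $\Delta$, and $\alpha\cdot j!/2\le1$. Since $\mu\ge2(\sqrt m-1)$, we obtain $(iii)$.

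For the last claim, in $(iii)$ we have $\log|\Delta|\le m\log m=O(\mu^2\log m)$, and in $(iv)$ we have $\log|\Delta|\le n^2\log q$. In $(v)$, either $n\ge50k$, or $\log|\Delta|\le2kn\log q\le100k^2\log q$.
\end{proof}

In the affine case, we pass to a quasisimple subgroup, in the spirit of \cite{HLS}. We write $F(X)$ for the Fitting subgroup of a group $X$, and $E(X)$ for the product of its components.

\begin{lem}\label{lem:aff}
Let $C$ be a sufficiently large absolute constant, and let $\Gamma$ be a vertex-primitive digraph of relative fixity $\alpha>0$ such that $\Aut(\Gamma)=V\rtimes H$ is affine. Then $\Gamma$ has a seed with $\log|\Delta|\le C\lambda^2$, or a standard seed of type $(c)$ or $(d)$ with $\alpha\le1/w$.
\end{lem}
\begin{proof}
For $g\in H$, put $\|g\|=\log|[V,g]|$, so that $\fpr(g)=2^{-\|g\|}$ and $\|[g,h]\|\le2\|g\|$. Choose $1\ne x\in H$ with $\fpr(x)=\alpha$. Then $\|x\|\le\lambda$.

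Let $V=V_1\oplus\cdots\oplus V_r$ be an $H$-invariant decomposition with $r$ maximal. Then $H$ is transitive on the summands, and the stabilizer of $V_i$ induces on it a primitive irreducible linear group $L_i$. By Clifford's theorem, $V_i$ is homogeneous for every normal subgroup of $L_i$. The translation group of $V_1$ is a seed, so we may assume that
\[\log|V_1|>C\lambda^2\,.\]
An element moving a summand has $\|g\|\ge\log|V_1|$. Hence $x$ lies in the kernel $B$ of the action of $H$ on the summands.

\smallskip\noindent\emph{Step 1: every nontrivial $g\in F(B)$ satisfies $\|g\|>4\lambda$.}
On some $V_i$, a power of $g$ induces a nontrivial element $h$ of a normal subgroup $R$ of $L_i$ of prime power order. By homogeneity, every abelian normal subgroup of $L_i$ is cyclic and semiregular on $V_i\setminus\{0\}$. In particular, the characteristic abelian subgroups of $R$ are cyclic. By P.~Hall's theorem \cite[(23.9)]{Asch}, $R$ is a central product of an extraspecial or trivial group and a cyclic, dihedral, semidihedral or quaternion group. So $R'$ is abelian. Either $h\in Z(R)$, or some commutator $[h,h']$ is a nontrivial element of $R'$. In both cases $|[V_i,h]|^2\ge|V_i|$, and thus $\|g\|\ge\frac12\log|V_1|>4\lambda$.

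\smallskip\noindent\emph{Step 2: some component $S$ of $B$ contains a noncentral element $z$ with $\|z\|\le4\lambda$.}
By Step~1, $x\notin F(B)$ and $[x,F(B)]=1$. Since $\C_B(F(B)E(B))\le F(B)$, there is $y\in E(B)$ with $z_0=[x,y]\ne1$. As $Z(E(B))\le F(B)$, Step~1 shows that $z_0$ is not central in $E(B)$. Hence $z=[z_0,y']\ne1$ for some $y'$ in some component $S$. Then $z\in S$ and $\|z\|\le4\lambda$, and $z\notin Z(S)$ by Step~1 again.

\smallskip\noindent\emph{Step 3: the action of $S$.}
Suppose that $S$ is nontrivial on $V_i$. Its image is a component of $L_i$, and so it is a central factor of $E(L_i)$. Since $V_i$ is homogeneous for $E(L_i)$, we get $V_i\cong W^u$ for an irreducible $\FF_pS$-module $W$. Let $\End_S(W)=\FF_q$, and let $n$ and $e\ge1$ be the dimensions of $W$ and $[W,z]$ over this field. Then $ue\log q\le4\lambda$ and $un\log q>C\lambda^2$. Consequently
\[n>C\lambda e/4\ge Ce^2/16\,.\]
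By Theorem~\ref{thm:HLS}, $S$ acts on $W$ as a classical group on its natural module, or as an alternating group on its fully deleted permutation module.

This applies to every $V_i$ on which $S$ is nontrivial. As $n$ is large, $S/Z(S)$ determines the linear group in question, so any two of these representations differ by an automorphism of that group. Such an automorphism is induced by a semilinear map, possibly composed with the inverse-transpose map in the case of $\SL(W)$. Therefore $S$ is faithful on $W$ and, as $\FF_pS$-modules,
\[V=\Delta\oplus\C_V(S)\,,\qquad\Delta=[V,S]\cong W^s\oplus(W^*)^t\,,\]
where $t=0$ unless $S=\SL(W)$. Put $w=q^{s+t}$. Since $z$ is nontrivial on every summand of $\Delta$, we have $\log w\le4\lambda$, and so $n\ge50(s+t)$. Thus $N=\Delta\rtimes S$ is standard of weight $w$. It has type $(d)$, or type $(c)$ with $A=\FF_p^s$.

\smallskip\noindent\emph{Step 4: $N$ is a seed.}
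The ring $\mE=\End_S(\Delta)$ is isomorphic to $M_s(\FF_q)\times M_t(\FF_q)$, so $\Delta$ is a sum of $\mE$-submodules of order at most $w<q^n$. An $H$-conjugate $S_1\ne S$ of $S$ commutes with $S$, so it acts on $\Delta$ through $\mE$. But $V$ is completely reducible for $S_1$, and its nontrivial irreducible $S_1$-submodules have order $q^n$. Hence $S_1$ is trivial on $\Delta$. It follows that the sum of the spaces $[V,S_1]$, over all the conjugates $S_1$ of $S$, is direct. This sum is $H$-invariant, so it equals $V$. The normal subgroup $V\rtimes\langle S^H\rangle$ of $\Aut(\Gamma)$ is the corresponding direct power of $N$.

\smallskip\noindent\emph{Step 5: $\alpha\le1/w$.}
Note that $\alpha^{-2}<q^n$. In particular, $x$ fixes each summand $[V,S_1]$, and hence it normalises each $S_1$. We may assume that $x$ is nontrivial on $\Delta$. The image of a nonzero element of $\mE$ is an $S$-submodule, so it has order at least $q^n$. For $\phi\in\mE$, the image of $x^{-1}\phi x-\phi\in\mE$ has order at most $\alpha^{-2}$. Hence $x$ commutes with $\mE$. In particular, it preserves the homogeneous components $W^s$ and $(W^*)^t$. If $x$ were trivial on a nonzero component, it would centralise $S$, and $x-1$ would be a nonzero element of $\mE$ with too small an image. So, on each nonzero component, the image of $x-1$ is a nonzero $\mE$-submodule. Therefore $1/\alpha\ge|[\Delta,x]|\ge q^sq^t=w$.
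\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse, and with it all the lower bounds on $\alpha$ in $(ii)$, was proved in Section~\ref{sec:menu}. It remains to find a seed satisfying $(i)$, or a standard seed satisfying the upper bounds in $(ii)$.

Let $G=\Aut(\Gamma)$, and choose $1\ne x\in G_v$ with $\fpr(x)=\alpha$. We follow Theorem~\ref{thm:ONS}. The affine case is Lemma~\ref{lem:aff}. If $\soc(G)=T^r$ is regular and nonabelian, then $x$ moves a coordinate. So $|T|\le1/\alpha$ by \eqref{eq:prod}, and the regular group $T$ is a seed satisfying $(i)$.

Suppose that $G\le K\wr\Sym(r)$, as in Theorem~\ref{thm:ONS}$(iii)$. Then $\soc(K)$ is a seed, and we are done whenever $\log|\Delta|=O(\lambda^2)$. By \eqref{eq:prod}, we may therefore assume that $x=(x_1,\ldots,x_r)\in K_\delta^r$, and then $\fpr(x_i)\ge\alpha$ for all $i$. In particular, $\alpha\le\RelFix(K)$. If $K$ is almost simple, we conclude by Lemma~\ref{lem:AS} and the upper bounds in Lemmas~\ref{lem:sets}, \ref{lem:part} and~\ref{lem:sub}.

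Let $K$ be of diagonal type with socle $T^m$, and write $x_i=(\varphi_i,\pi_i)$. Suppose first that every $\pi_i$ is trivial. By Lemma~\ref{lem:diag}, some $\varphi\ne1$ satisfies
\[|T:\C_T(\varphi)|^{m-1}\le1/\alpha\,.\]
If $T=\Alt(\ell)$ with $\ell\ge9$, the only proper subgroups of index less than $\binom\ell2$ are the point stabilizers \cite[Theorem~5.2A]{DM}, and these have trivial centraliser in $\Sym(\ell)$. So $\soc(K)$ has type $(f)$ and $\alpha\le1/w$. For any other $T$, we get $\log|\Delta|=(m-1)\log|T|=O(\lambda^2)$ from \eqref{eq:P}.

Suppose now that some $\pi_i$ is nontrivial, so that $\ind(\pi_i)\log|T|\le4\lambda$. If $m<9$ or $\overline K\not\ge\Alt(m)$, then $m=O(\ind(\pi_i)^2)$ by Theorem~\ref{thm:LS}$(ii)$, and again $\log|\Delta|=O(\lambda^2)$. So assume that $m\ge9$ and $\overline K\ge\Alt(m)$.

Let $B=G_v\cap K^r$. In each coordinate, $B$ projects onto a normal subgroup of $\overline K$. This is nontrivial in one coordinate, hence in all, and so it contains $\Alt(m)$. Since $\Inn(T)^r\le B$ and $\mathrm{Out}(T)$ is soluble, the last term of the derived series of $B$ is $\Inn(T)^r\times R$, where $R$ is a subdirect subgroup of $\Alt(m)^r$ normalised by $G_v$. By Scott's lemma (see \cite[Chapter~4]{PSbook}), $R$ is a direct product of diagonal subgroups whose supports partition the coordinates. These supports are permuted transitively by $G_v$, so they have a common size $j$. As $\Aut(\Alt(m))=\Sym(m)$, we may relabel the $m$ simple factors in each coordinate so that every diagonal subgroup has the form $\{(\pi,\ldots,\pi)\mid\pi\in\Alt(m)\}$.

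Put $A=T^j$. Then $\Delta^j$ is the set of cosets of the diagonal subgroup of $A^m$, and the normal subgroup $\soc(G)R$ of $G$ is a direct power of the standard group of type $(c)$ on $\Delta^j$. So this group is a seed. Since $x$ normalises $R$, the permutations $\pi_i$ are constant on each support. Thus at least $j$ of them are nontrivial, and Lemma~\ref{lem:diag} gives $\alpha\le|T|^{-j}=1/w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Consider standard groups of a fixed weight $w'$ whose degrees tend to infinity. Type $(f)$ occurs only finitely often, and in the other types $m$ or $n$ tends to infinity. Hence the values in Theorem~\ref{thm:main}$(ii)$ tend to $1/w'$ in types $(b)$--$(e)$, and they have lower limit at least $\frac12$ in type $(a)$. For $M$ large, a standard seed of weight $w'\le w$ therefore forces $\RelFix(\Gamma)>\beta$.

Conversely, let $\RelFix(\Gamma)>\beta$. For $M$ large, case $(i)$ is impossible, so $(ii)$ holds with a weight $w'\le2/\beta$. Since $\beta>\frac1{w+1}$, the same limits exclude $w'\ge w+1$ once $M$ is large.
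\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $\beta>0$ be the limit of pairwise distinct relative fixities, and choose seeds as in Theorem~\ref{thm:main}. By \eqref{eq:prod}, the relative fixity of a digraph with a seed of degree at most $M$ is a product of fractions $i/j$ with $i<j\le M$. Only finitely many such products exceed $\beta/2$. So the degrees of the seeds tend to infinity, and eventually case $(ii)$ holds with bounded weight. As in the previous proof, either $\beta\ge\frac12$ or $1/\beta$ is an integer.

For $k<m/2$, the Johnson graph on $k$-subsets has automorphism group $\Sym(m)$ \cite[Section~9.1]{BCN}, and the values in Lemma~\ref{lem:sets} accumulate at every point of $[\frac12,1]$. Now fix $w\ge3$, and let $m$ be a large multiple of $w$. By \cite{LPS}, in the action of type $(b)$, every proper overgroup of $\Sym(m)$ in $\Sym(\Delta)$ contains $\Alt(\Delta)$. So a nondiagonal orbital digraph has automorphism group $\Sym(m)$. Its relative fixity is $\frac{m-w}{w(m-1)}$, which increases to $1/w$. Finally, $0$ is a limit of these limit points.
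\end{proof}

\section{Proof of Theorem~\ref{thm:third}}\label{sec:third}

Each group listed has relative fixity greater than $\frac13$, so the condition is sufficient by Lemma~\ref{lem:orb}. Conversely, let $G=\Aut(\Gamma)$ be primitive with $\RelFix(G)>\frac13$.

Suppose that $G$ is not affine. Here we argue as in \cite{BP}. By \cite[Theorem~4]{BG}, we have $T^r\le G\le K\wr\Sym(r)$, where $r\ge1$ and $K\le\Sym(\Delta)$ is almost simple with socle $T$. Further, $K$ is alternating or symmetric acting on subsets or on partitions into two equal parts, or $K=M_{22}{:}2$ has degree $22$, or $K$ appears in \cite[Table~2]{BG}. In the last case, $T$ is $2$-transitive, or both $T$ and $K$ have rank $3$ (see \cite{KaLi}).

If $T$ is $2$-transitive, let $N=\Sym(\Delta)$. Otherwise, let $N=\Sym(m)$ in the actions on subsets and partitions, and $N=K$ in the remaining cases. Then $N$ is as in $(i)$--$(iii)$, it contains $K$, and it has the same orbitals as $T$. (For subsets and partitions into two parts, this is the four-cell argument of Lemma~\ref{lem:sets}.) By Lemma~\ref{lem:orb}, $\Gamma=\MP(r,\mG(N),\mJ)$ and $N^r\le G\le N\wr\Sym(r)$. Hence $\RelFix(\Gamma)=\RelFix(N)$ by \eqref{eq:prod}.

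Suppose that $G=V\rtimes H$ is affine over $\FF_p$. Its relative fixity is a power of $1/p$. So $p=2$, $\RelFix(\Gamma)=\frac12$, and the normal subgroup $R$ generated by the transvections in $H$ is nontrivial. By Clifford's theorem, $V=V_1\oplus\cdots\oplus V_r$ for nontrivial irreducible $R$-modules $V_i$. A transvection is nontrivial on exactly one summand. Hence $R=R_1\times\cdots\times R_r$, where $R_i\le\GL(V_i)$ is irreducible and generated by transvections. The $V_i$ are then pairwise nonisomorphic, so $H$ permutes them transitively. Thus $\Gamma=\MP(r,\mG(N),\mJ)$ with $N=V_1\rtimes R_1$.

By a theorem of J.~McLaughlin \cite{McL}, an irreducible group generated by transvections over $\FF_2$ is special linear, symplectic, a full orthogonal group of dimension at least $6$, or a symmetric group of degree at least $5$ on its fully deleted permutation module. The last two cases are $(iv)$ and $(v)$. In the first two, $N$ is $2$-transitive and we replace it by $\Sym(V_1)$, which appears in $(i)$. In all cases, $\frac12\le\RelFix(N)\le\RelFix(\Gamma)=\frac12$. \qed

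\section{Proof of Theorem~\ref{thm:val}}\label{sec:val}

Let $K$ be primitive on $\Delta$, and let $d(K)$ be the least length of an orbit of $K_\delta$ on $\Delta\setminus\{\delta\}$. We need three facts.
\begin{itemize}
\item Every composition factor of $K_\delta$ is a section of $\Sym(d(K))$ \cite[Theorem~18.2]{Wie}.
\item A chain of subgroups in $\Sym(d)$, and hence in any of its sections, has length at most $2d$ \cite{BabaiChain}.
\item A nonabelian simple section $X$ of $\Sym(d)$ has $P(X)\le d$. Indeed, let $Y\le\Sym(d)$ be minimal subject to mapping onto $X$. Then the kernel lies in every maximal subgroup of $Y$, and one of these has index at most $d$.
\end{itemize}

\begin{lem}\label{lem:val}
Let $K\le\Sym(\Delta)$ be primitive of almost simple or diagonal type, with $\RelFix(K)\ge\alpha$ and $d=d(K)$. Then $\log|\Delta|=O(d\lambda)$.
\end{lem}
\begin{proof}
Put $H=K_\delta$, and let $y\in H$ have prime order and $\fpr(y)\ge\alpha$.

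\emph{Diagonal groups.} Write $y=(\varphi,\pi)$, and apply Lemma~\ref{lem:diag}. If $\pi=1$, then $(m-1)\log P(T)\le\lambda$, while $\log|T|\le P(T)\log P(T)\le d\log P(T)$. If $\pi\ne1$, then $\ind(\pi)\log|T|\le4\lambda$, while $m=O(d\,\ind(\pi))$ by Theorem~\ref{thm:LS}$(ii)$ applied to $\overline K$. In both cases, $(m-1)\log|T|=O(d\lambda)$.

For $K$ almost simple, we go through the cases $(ii)$--$(v)$ of Lemma~\ref{lem:AS}.

\emph{Alternating groups.} In case $(iii)$, Theorem~\ref{thm:LS}$(ii)$ gives $m=O(d\mu)$, so $m\log m=O(d\lambda)$. In case $(ii)$, we have $\log|\Delta|\le m\log w\le m\lambda$, and it suffices to show that $m=O(d)$. For $k$-subsets, this follows from the composition factor $\Alt(m-k)$ of $H$. For partitions into parts of size $b\le4$, either $m\le16$ or it follows from the composition factor $\Alt(w)$. If $b\ge5$, then $\Alt(b)^w$ is a minimal normal subgroup of $H$ that fixes no other partition. So it is faithful on an orbit of length $d$. Hence $3^{w\lfloor b/3\rfloor}$ divides $d!$, and $m\le5d$.

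\emph{Classical groups.} In cases $(iv)$ and $(v)$, we have $\log|\Delta|=O(n\lambda)$, so we are done if $n=O(d)$. By Aschbacher's theorem, $H$ belongs to one of the classes $\mathcal C_1,\ldots,\mathcal C_8,\mathcal S$. We take the structure of these subgroups from \cite[Section~1.2 and Chapter~4]{KL}. By \eqref{eq:P} and \cite[Table~5.2.A]{KL}, each of the following composition factors of $H$ forces $n=O(d)$:
\begin{itemize}
\item a classical group of dimension at least $\sqrt n$, which covers $\mathcal C_1$, $\mathcal C_4$, $\mathcal C_5$, $\mathcal C_8$, and the members of $\mathcal C_2$ with two summands;
\item an alternating group of degree at least $n/8$, which covers the members of $\mathcal C_2$ with summands of dimension at most $8$;
\item a classical group of dimension $n/\ell$ over $\FF_{q^\ell}$, or a cyclic group of prime order $\ell\ge n/8$, which covers $\mathcal C_3$;
\item $\mathrm{PSp}_{2j}(\ell)$ with $n=\ell^j$, or $\Omega_{2j}^\pm(2)$ with $n=2^j$, which covers $\mathcal C_6$.
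\end{itemize}

A remaining member of $\mathcal C_2$ stabilises a decomposition of $W$ into $b\ge3$ summands of dimension $a\ge9$. Let $Y\trianglelefteq H$ be the image of the product of the quasisimple classical groups on the summands. Suppose that $Y^g\le H$, with $g\in T$. The group $Y^g$ is generated by long root elements. Their fixed spaces have codimension at most $2$, so they cannot move a summand. Being perfect, $Y^g$ thus equals $Y$, and $g\in H$ by maximality. So $Y$ fixes no point other than $\delta$. As $H$ permutes the $b$ factors of $Y$ transitively, the kernel of $Y$ on an $H$-orbit of length $d$ is central. Now $|Y/Z(Y)|$ is divisible by $p^{ab}=p^n$, where $p$ is the characteristic. Hence $p^n$ divides $d!$, and $n\le d$.

For $\mathcal C_7$ and $\mathcal S$, we bound the index of the centraliser of a few conjugates of $y$. This refines the argument credited to P.~Spiga in \cite[Section~6]{BP}, which uses all the conjugates. Here $H$ has a normal subgroup $X_1\times\cdots\times X_b$ with trivial centraliser, where each $X_i$ is nonabelian simple and acts projectively and absolutely irreducibly on a tensor factor of $W$ of dimension $a\ge2$. (For $\mathcal S$, we have $b=1$ and $a=n$.) So there are $u$ in this product, an index $i$, and $u'\in X_i$ such that $z=[[y,u],u']$ is a nontrivial element of $X_i$. By the bound on chains, $X_i$ is generated by at most $2d$ conjugates of $z$. Hence it lies in a subgroup generated by at most $8d$ conjugates of $y$. By Theorem~\ref{thm:LSh},
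\[|T:\C_T(X_i)|\le|y^K|^{8d}\le\alpha^{-8d/\varepsilon}\,.\]
On the other hand, $|\C_T(X_i)|\le|\GL_{n/a}(q)|\le q^{n^2/4}$ by Schur's lemma, and $q^{n^2/3}\le|T|\le q^{n^2}$. So this index is at least $|T|^{1/12}$, and $\log|\Delta|\le\log|T|=O(d\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Let $G=\Aut(\Gamma)$, let $\Gamma(v)$ be the out-neighbourhood of $v$, and choose $1\ne x\in G_v$ with $\fpr(x)=\alpha$. We follow Theorem~\ref{thm:ONS} once more. If the socle is regular, we identify it with $V\Gamma$, taking $v$ as the identity. By connectedness, it is then generated by $\Gamma(v)$.

If $G$ is affine over $\FF_p$, then $|V\Gamma|\le p^d\le\alpha^{-d}$.

If $\soc(G)=T^r$ is regular and nonabelian, then $G_v$ is faithful on $\Gamma(v)$. So the normal closure of $x$ in $G_v$ is generated by at most $2d$ conjugates of $x$. This normal closure fixes none of the $r$ coordinates, because $G_v$ is faithful and transitive on them. Thus $x$ moves at least $r/(2d)$ coordinates, and \eqref{eq:prod} gives $\alpha\le|T|^{-r/(4d)}=|V\Gamma|^{-1/(4d)}$.

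Finally, let $G\le K\wr\Sym(r)$ and $v=(\delta,\ldots,\delta)$. We claim that $d\ge r\,d(K)$. Let $\Sigma\ne\{v\}$ be an orbit of $G_v$ on $\Gamma(v)$. Its elements all differ from $v$ in the same number $j\ge1$ of coordinates. In each coordinate, at least $d(K)$ entries other than $\delta$ occur in $\Sigma$. Since $\soc(K)$ is a nonregular normal subgroup of a primitive group, $\soc(K)_\delta$ fixes only $\delta$. Letting this group act in the other coordinates, we see that each such entry occurs in at least $2^{j-1}\ge j$ elements of $\Sigma$. Counting the entries other than $\delta$ gives $j|\Sigma|\ge r\,d(K)\,j$, as claimed.

If $x$ moves a coordinate, then $\log|\Delta|\le\lambda$ by \eqref{eq:prod}. Otherwise $\RelFix(K)\ge\alpha$, and $\log|\Delta|=O(d(K)\lambda)$ by Lemma~\ref{lem:val}. In both cases, $\log|V\Gamma|=r\log|\Delta|=O(d\lambda)$.
\end{proof}

\end{document}
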